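\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Exact response of resonant-mass detectors of gravitational waves to the noncommutative structure of space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the probabilities of the transitions that a gravitational wave (GW) induces in an arbitrary harmonic elastic body, to all orders in the spatial noncommutative (NC) parameter $\theta$. Earlier estimates modelled the detector as one oscillator and predicted effects of order unity. We show that the effect is governed by the time $\tau=m\theta/\hbar$, where $m$ is the mass of one constituent. We bound the shift of every resonance, the response to periodic waves and the response to bursts, for any size, shape and elastic constants. The first two bounds are attained. For an aluminium bar the dimensionless NC parameter falls from order unity to below $10^{-27}$. We also find that $+$ polarized waves do not provide a null test of $\theta$, and we derive an exact test to replace it. The inverse-frequency moment of the difference between right- and left-handed line strengths is linear in $\theta$, is fixed by the mass distribution alone, and determines all three components of $\theta$. In commutative space it vanishes even for an anharmonic, hot, rotating or magnetized body.
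\end{abstract}

\maketitle

Gravitational waves (GWs) are now observed with interferometers \cite{ligo}, but the first instruments built to find them were resonant bars \cite{weber}. Such a detector converts a strain $h$ into phonons of an elastic body \cite{magg}. Because this conversion can in principle be followed one quantum at a time, resonant masses have again attracted attention as probes of fundamental physics \cite{tobar}.

One possibility they have been proposed to test is that spatial coordinates do not commute \cite{dfr,sw}. For particles $a=1,\dots,N$ the noncommutative (NC) Heisenberg algebra is \cite{hokao}
\begin{eqnarray}
&&[x_a^j,p_b^k]=i\hbar\,\delta_{ab}\delta^{jk},\qquad [p_a^j,p_b^k]=0,\nonumber\\
&&[x_a^j,x_b^k]=i\,\delta_{ab}\,\epsilon^{jkl}\theta_a^l ,
\label{alg}
\end{eqnarray}
where the constant vector $\boldsymbol\theta_a$ may depend on the species. The upper limit commonly used is $\theta\lesssim(10\,{\rm TeV})^{-2}\approx4\times10^{-40}\,{\rm m}^2$ \cite{carroll}.

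Saha and Gangopadhyay \cite{sg} represented a bar by a two-dimensional oscillator of frequency $\varpi$ that carries the mass $M$ of the whole bar. Working to first order in $\theta$, they found transition probabilities controlled by $\Lambda=M\varpi\theta/2\hbar\approx1.9$. They also concluded that a $+$ polarized wave induces transitions only if $\theta\neq0$. The fuller perturbative treatment of \cite{bgs} found that both polarizations are affected. It predicted a splitting of the resonance in the kHz range, with the same value of $\Lambda$. Terms of second order in $h$ \cite{gbs} and noncommuting momenta \cite{gss} have been studied in the same model. The extension to macroscopic elastic matter was posed as a further problem in \cite{sgs}.

In this paper we solve that problem exactly in $\theta$. It is known that the centre of mass of a composite body has a reduced NC parameter \cite{hokao,gnat}. Spectra of particular NC chains and cubic lattices have also been computed \cite{chain,fuzzy}, and the constituent scale $\hbar/m\theta$ appears in \cite{fuzzy}. A detector, however, responds through its internal modes, and it may have any shape and composition. We need results that hold for all such modes, and for their coupling to the wave.

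To proceed, consider masses $m_a$ bound by a potential $V$, with equilibrium positions $\mathbf r_a$ measured from the centre of mass. We work in the proper detector frame, in the long-wavelength and small-velocity limit. With $h$ the transverse traceless strain matrix, the Hamiltonian of \cite{sg,bgs} generalizes to
\begin{equation}
H=\sum_a\frac{1}{2m_a}\Big(\mathbf p_a+\frac{m_a}{2}\dot h\,\mathbf x_a\Big)^2+V .
\label{Hfull}
\end{equation}
We make the two usual approximations of resonant-mass theory \cite{magg}. We expand $V$ to second order about equilibrium, and we replace $\dot h\,\mathbf x_a$ by $\dot h\,\mathbf r_a$, since displacements are tiny compared with the size of the body. No expansion in $\theta$ is made. In terms of the $3N$-component vectors
\begin{eqnarray}
&&q_a=\sqrt{m_a}\,(\mathbf x_a-\mathbf r_a),\qquad p_a=\mathbf p_a/\sqrt{m_a},\nonumber\\
&&g_a(t)=\tfrac12\sqrt{m_a}\,h(t)\,\mathbf r_a ,
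\end{eqnarray}
the Hamiltonian and the algebra become
\begin{eqnarray}
&&H=\tfrac12(p+\dot g)^2+\tfrac12\,q\cdot Dq,\label{H}\\
&&[q_i,p_j]=i\hbar\delta_{ij},\qquad[q_i,q_j]=i\hbar T_{ij}.\label{alg2}
\end{eqnarray}
Here $D\geq0$ is the real symmetric dynamical matrix. The real antisymmetric matrix $T$ has one $3\times3$ block $\epsilon^{jkl}\tau_a^l$ for each particle, with $\boldsymbol\tau_a=m_a\boldsymbol\theta_a/\hbar$. Its operator norm is therefore
\begin{equation}
\tau=\max_a\frac{m_a|\boldsymbol\theta_a|}{\hbar},
\label{tau}
\end{equation}
a time that does not grow with $N$.

Let $\Pi$ be the orthogonal projector on the range of $D$. For a suspended body $\Pi=1$. For a free body we assume that only rigid motions cost no energy, so that $\Pi$ removes the infinitesimal translations and rotations \cite{eckart}. The momenta $(1-\Pi)p$ commute with $\Pi q$ and $\Pi p$, and $H$ splits into a rigid part and a vibrational part. From now on $q,p,g,T$ stand for $\Pi q,\Pi p,\Pi g,\Pi T\Pi$. They act on a space of dimension $d$ on which $D>0$ and $\|T\|\leq\tau$. The Heisenberg equations are
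\begin{equation}
\dot q=p+\dot g-T\dot p,\qquad\dot p=-Dq .
\label{eom}
\end{equation}

To diagonalize $H$ we use a Hermitian first-order form, as is done for gyroscopic mechanical systems \cite{huber}. Put $W=D^{1/2}$, $S=iT$ and $z=(Wq,p)$. The eigenvalues $\varpi_1\leq\dots\leq\varpi_d$ of $W$ are the commutative frequencies. The free Hamiltonian is $H_0=\frac12z\cdot z$, and $[z_i,z_j]=\hbar L_{ij}$ with
\begin{eqnarray}
L&=&\begin{pmatrix}WSW&iW\\-iW&0\end{pmatrix},\nonumber\\
L^{-1}&=&\begin{pmatrix}0&iW^{-1}\\-iW^{-1}&-S\end{pmatrix}.
\label{L}
\end{eqnarray}
The matrix $L$ is Hermitian, purely imaginary and invertible. It thus has $d$ positive eigenvalues $\omega_1\leq\dots\leq\omega_d$ with orthonormal eigenvectors $\psi_n$. The complex conjugates $\bar\psi_n$ belong to the eigenvalues $-\omega_n$. Writing out $L\psi_n=\omega_n\psi_n$ gives $\psi_n=(i\omega_nW^{-1}b_n,\,b_n)$, where
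\begin{equation}
D(1+\omega_nS)b_n=\omega_n^2b_n,\quad b_n^\dagger(2+\omega_nS)b_n=1 .
\label{modes}
\end{equation}
The operators $a_n=\psi_n^\dagger z/\sqrt{\hbar\omega_n}$ obey $[a_n,a_m^\dagger]=\delta_{nm}$ and $[a_n,a_m]=0$. In terms of them
\begin{eqnarray}
z&=&\sum_n\sqrt{\hbar\omega_n}\,(\psi_na_n+\bar\psi_na_n^\dagger),\nonumber\\
H_0&=&\sum_n\hbar\omega_n\big(a_n^\dagger a_n+\tfrac12\big).
\label{exp}
\end{eqnarray}

Apart from a c-number, the interaction is $\dot g\cdot p$, which is linear in $a_n$ and $a_n^\dagger$. The interaction-picture propagator is then exactly a displacement operator times a phase \cite{glauber}. For a wave that vanishes at early and late times, mode $n$ is displaced by
\begin{equation}
\alpha_n=-i\sqrt{\frac{\omega_n}{\hbar}}\int dt\,e^{i\omega_nt}\,b_n^\dagger\dot g
=-\sqrt{\frac{\omega_n^3}{\hbar}}\;b_n^\dagger\tilde g(\omega_n),
\end{equation}
where $\tilde g(\omega)=\int dt\,e^{i\omega t}g(t)$.

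Let the wave travel along $\hat{\mathbf k}=\mathbf e_1\times\mathbf e_2$, and put $\mathbf s=(\mathbf e_1+i\mathbf e_2)/\sqrt2$. Its helicity components are $\tilde h_{R,L}=\tilde h_+\mp i\tilde h_\times$, and
\begin{equation}
\tilde g=\tfrac12\Pi(\tilde h_Rv+\tilde h_L\bar v),\qquad v_a=\sqrt{m_a}\;\mathbf s\,(\mathbf s\cdot\mathbf r_a).
\end{equation}
The probability of a transition from the ground state to the state with $k_n$ phonons in mode $n$ is therefore
\begin{eqnarray}
P_{0\to\{k_n\}}&=&\prod_ne^{-\mathcal N_n}\frac{\mathcal N_n^{k_n}}{k_n!},\nonumber\\
\mathcal N_n&=&\frac{\omega_n^3}{4\hbar}\Big|\tilde h_R(\omega_n)\,b_n^\dagger v+\tilde h_L(\omega_n)\,b_n^\dagger\bar v\Big|^2 .
\label{main}
\end{eqnarray}
This is our working formula. It holds for any body, any waveform and any value of $\theta$. As a check, take $\theta=0$ and the fundamental mode of a thin bar of length $\ell$ lying along $\mathbf e_1$. Then (\ref{main}) gives $\hbar\varpi\mathcal N=M\ell^2\varpi^4|\tilde h_+|^2/\pi^4$, the standard result \cite{magg}.

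We first locate the resonance points. Since $-\tau\leq S\leq\tau$, we have $L_-\leq L\leq L_+$, where $L_\pm$ is obtained from $L$ by replacing $S$ with $\pm\tau$. In an eigenbasis of $W$, $L_\pm$ splits into $2\times2$ blocks. Each block has one negative eigenvalue and the positive eigenvalue $\varpi_n(\sqrt{1+\Lambda_n^2}\pm\Lambda_n)$, where $\Lambda_n=\tau\varpi_n/2$. Both of these expressions increase with $\varpi_n$. Weyl's monotonicity theorem states that $A\leq B$ implies the same inequality between the ordered eigenvalues of the Hermitian matrices $A$ and $B$ \cite{bhatia}. Hence, for every $n$,
\begin{equation}
\sqrt{1+\Lambda_n^2}-\Lambda_n\;\leq\;\frac{\omega_n}{\varpi_n}\;\leq\;\sqrt{1+\Lambda_n^2}+\Lambda_n .
\label{freq}
\end{equation}
The two ends are the known frequencies of a single NC oscillator \cite{nair} with $m\theta/\hbar=\tau$. Thus {\it no mode of any body is shifted by more than an oscillator made of one constituent and tuned to the same frequency.}

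The bound is attained by a free body for every $N\geq3$. Place identical particles at the vertices of a regular polygon in the plane normal to $\boldsymbol\theta$, and take $\hat{\mathbf k}$ along $\boldsymbol\theta$. Let $V$ be $\varpi^2/2$ times the mass-weighted squared distance to the nearest rigid copy of the polygon, so that $D=\varpi^2\Pi$. The vector $v$ is orthogonal to all rigid motions, and $Sv=-\tau v$, $S\bar v=\tau\bar v$. By (\ref{modes}), $v$ and $\bar v$ are exact modes at the lower and upper ends of (\ref{freq}).

The longitudinal mode of a bar is nondegenerate, and for such a mode the shift is smaller still. Let $L_0$ denote $L$ at $\theta=0$. Let $\gamma>2\tau$ be the distance from $1/\varpi_n$ to the other eigenvalues of $L_0^{-1}$, and write $L^{-1}=L_0^{-1}+U$, where $\|U\|\leq\tau$. The unperturbed eigenvector is $\psi=(i\phi,\phi)/\sqrt2$ with $\phi$ a real unit vector. Therefore $\psi^\dagger U\psi=0$ and $\|U\psi\|^2\leq\tau^2/2$.

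Let $K$ be the compression of $L^{-1}$ to the orthogonal complement of $\psi$. By (\ref{freq}), $1/\omega_n$ lies within $\tau$ of $1/\varpi_n$, so its distance from the spectrum of $K$ is at least $\gamma-2\tau$. Eliminating the complement from the eigenvalue equation gives
\begin{eqnarray}
\Big|\frac1{\omega_n}-\frac1{\varpi_n}\Big|&=&\Big|(U\psi)^\dagger\Big(\frac1{\omega_n}-K\Big)^{-1}U\psi\Big|\nonumber\\
&\leq&\frac{\tau^2}{2(\gamma-2\tau)} .
\label{second}
\end{eqnarray}
So {\it the resonance of a bar is not split, and it moves only at second order in $\theta$.}

Degenerate modes, such as those of a sphere, can split at first order. By (\ref{modes}) the shifts are the eigenvalues of $\varpi^2S/2$ compressed to the degenerate subspace. For a common $\boldsymbol\tau_a=\boldsymbol\tau$ this operator is $-\frac i2\varpi^2\,\boldsymbol\tau\times{}$. The splitting is then that produced by the Coriolis force \cite{backus} at the angular velocity $\varpi^2\boldsymbol\tau/2$.

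To estimate the size of these effects, take aluminium atoms, $m=4.5\times10^{-26}$~kg, and give each the full value $\theta=4\times10^{-40}\,{\rm m}^2$. This is generous, because the centre of mass of an atom has the mass-weighted average of the $\boldsymbol\tau$ of its own constituents. At $\varpi/2\pi=900$~Hz we find
\begin{equation}
\tau=1.7\times10^{-31}\,{\rm s},\qquad\Lambda_n=4.8\times10^{-28}.
\label{numbers}
\end{equation}
The equivalent angular velocity is $3\times10^{-24}\,{\rm rad/s}$. At equal frequency, the estimate of \cite{sg,bgs} is too large by the number of atoms, about $2\times10^{28}$ for a one-tonne bar.

One might hope to restore the large value by letting the coordinates of different particles fail to commute, as in \cite{fiore}. For identical particles, the most general constant commutator invariant under relabelling has one vector $\boldsymbol\theta$ for $a=b$ and another vector $\boldsymbol\theta'$ for $a\neq b$. The centre of mass then keeps the unsuppressed parameter $\boldsymbol\theta'$ as $N\to\infty$. But $T$ is now the block-diagonal matrix built from $\boldsymbol\theta-\boldsymbol\theta'$, plus a matrix whose range consists of translations. For a free body $\Pi$ removes the latter, and our bounds hold with $\tau=m|\boldsymbol\theta-\boldsymbol\theta'|/\hbar$.

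We now turn to specific waveforms, beginning with a periodic wave of frequency $\Omega$ and time dependence $e^{-i\Omega t}$. A steady state requires friction. We model it by a complex compliance, $q=-C(\Omega)\dot p$, in place of the second equation in (\ref{eom}). Here $C=C'+iC''$ with $C'$ and $C''$ Hermitian. We assume $C''\geq C'/Q$, which says that no deformation has a quality factor above $Q$. The first equation in (\ref{eom}) gives
\begin{equation}
(1+\Omega S-\Omega^2C)\,p_\theta=i\Omega g .
\label{steady}
\end{equation}
Suppose $\tau\Omega<1$. For any unit vector $w$, the number $w^\dagger(1+\Omega S)w$ is real and at least $1-\tau\Omega$. The number $\Omega^2w^\dagger Cw$ lies in the half-plane ${\rm Im}\,c\geq{\rm Re}\,c/Q$. Their distance is at least $(1-\tau\Omega)/\sqrt{1+Q^2}$, which bounds the inverse of the matrix in (\ref{steady}). Subtracting the $\theta=0$ equation gives $(1+\Omega S-\Omega^2C)(p_\theta-p_0)=-\Omega Sp_0$, and so
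\begin{equation}
\|p_\theta-p_0\|\leq\frac{\tau\Omega\sqrt{1+Q^2}}{1-\tau\Omega}\,\|p_0\| .
\label{periodic}
\end{equation}
The same relative bound holds for the elastic force $-i\Omega p$. Equality is reached by the polygon above in a right-handed wave, with $C=(1+i/Q)/\varpi^2$ and $\Omega^2/\varpi^2=(1-\tau\Omega)Q^2/(1+Q^2)$.

Mechanical transducers may be counted as part of the body. Thus {\it for every polarization and every design, the NC correction to the steady response is at most about $\tau\Omega Q$ of the ordinary response.} For (\ref{numbers}) and $Q=10^7$ this is $10^{-20}$. Even the weakest limit quoted in \cite{sg}, $\theta=(30\,{\rm MeV})^{-2}$, raises it only to about $10^{-9}$.

A small correction could still be useful if the ordinary response vanished, as was claimed in \cite{sg} for linear $+$ polarization. We therefore revisit that model, a single planar oscillator anchored at the origin, with $\boldsymbol\theta$ along $\hat{\mathbf k}$ and $\Lambda=\tau\varpi/2$. There $g=0$, and the leading interaction in (\ref{Hfull}) is the two-phonon term $\frac12q\cdot\dot h\,p$. The solutions of (\ref{modes}) are
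\begin{equation}
b_R\propto\mathbf s,\quad b_L\propto\bar{\mathbf s},\quad\omega_{R,L}=\varpi\big(\sqrt{1+\Lambda^2}\mp\Lambda\big),
\end{equation}
with $\|b_\sigma\|^2=\varpi^2/(\varpi^2+\omega_\sigma^2)$ for $\sigma=R,L$. Insert (\ref{exp}) and use $\omega_R\omega_L=\varpi^2$. The pair-creating part of the interaction is
\begin{equation}
-\frac{i\hbar}{2}\,\frac{\omega_R(\dot h_+-i\dot h_\times)a_R^{\dagger2}+\omega_L(\dot h_++i\dot h_\times)a_L^{\dagger2}}{\omega_R+\omega_L}.
\end{equation}
The mixed term is absent because $\mathbf s\cdot h\bar{\mathbf s}=0$. To lowest order in $h$ and to all orders in $\theta$,
\begin{equation}
P_{0\to2_\sigma}=\frac{2\omega_\sigma^4}{(\omega_R+\omega_L)^2}\,\big|\tilde h_\sigma(2\omega_\sigma)\big|^2 .
\label{two}
\end{equation}
This gives the exact form of the two lines found perturbatively in \cite{bgs}. Each helicity excites only one of them, and the two linear polarizations enter with equal weight.

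At $\theta=0$ the total probability is $\varpi^2(|\tilde h_+|^2+|\tilde h_\times|^2)$. Hence {\it a $+$ polarized wave induces transitions in commutative space too.} The zero in \cite{sg} arose from adding the amplitudes for $|2,0\rangle$ and $|0,2\rangle$. They have opposite signs, but the states are orthogonal, so it is their probabilities that add.

Circularly polarized waves do provide a null test. By (\ref{main}), a wave of pure helicity $\sigma$ gives $\mathcal N_n=\omega_n^3|\tilde h_\sigma|^2f_n^\sigma/4\hbar$, with the line strengths
\begin{equation}
f_n^R=|b_n^\dagger v|^2,\qquad f_n^L=|b_n^\dagger\bar v|^2 .
\end{equation}
The spectral decomposition of $L^k$, restricted to its lower right block, reads
\begin{equation}
\sum_n\omega_n^k\big[b_nb_n^\dagger+(-1)^k\bar b_n\bar b_n^\dagger\big]=(L^k)_{22}.
\label{moments}
\end{equation}
By (\ref{L}) the right side equals $\Pi$, $0$ and $-S$ for $k=0$, $1$ and $-1$ respectively. Taking the expectation value in $v$ we obtain
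\begin{eqnarray}
&&\sum_n(f_n^R+f_n^L)=\|\Pi v\|^2,\label{s0}\\
&&\sum_n\omega_n(f_n^R-f_n^L)=0,\label{s1}\\
&&\Delta\equiv\sum_n\frac{f_n^R-f_n^L}{\omega_n}=-(\Pi v)^\dagger S\,(\Pi v).\label{s2}
\end{eqnarray}
Equation (\ref{s0}) shows that the commutative sum rule of Thomas--Reiche--Kuhn type \cite{trk} is unchanged by $\theta$. Equations (\ref{s1}) and (\ref{s2}) are gravitational analogues of the dichroic sum rules that relate optical absorption to commutators of currents and of projected positions \cite{souza,tran,zhang}. The individual terms of $\Delta$ depend on the elastic constants and on all powers of $\theta$. Their sum is linear in $\theta$ and contains no elastic constant.

We can evaluate it for any free three-dimensional body with a common $\boldsymbol\tau$. Choose principal axes, so that $\sum_am_ar_a^jr_a^k=I_j\delta^{jk}$ with all $I_j>0$. Then $(\Pi v)_a=\sqrt{m_a}\,E\,\mathbf r_a$, where the matrix $E$ differs from $\mathbf s\mathbf s^{\rm T}$ by an antisymmetric matrix. Orthogonality to all rotations requires $E_{jk}I_k$ to be symmetric. These two conditions give
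\begin{equation}
E_{jk}=\frac{2I_j}{I_j+I_k}\,s_js_k .
\end{equation}
Equation (\ref{s2}) becomes $\Delta=-i\sum\epsilon^{jlr}\tau^r\bar E_{ji}E_{li}I_i$, summed over all indices. Using $\bar{\mathbf s}\times\mathbf s=i\hat{\mathbf k}$ and $|s_i|^2=(1-\hat k_i^2)/2$, we find
\begin{eqnarray}
\Delta&=&\sum_{r=1}^3J_r\,\hat k_r\,\tau^r,\nonumber\\
J_r&=&2I_jI_l\sum_{i=1}^3\frac{(1-\hat k_i^2)\,I_i}{(I_i+I_j)(I_i+I_l)},
\label{Delta}
\end{eqnarray}
where $(j,l,r)$ is a cyclic permutation of $(1,2,3)$. For a uniform sphere of radius $R$ this is simply $\Delta=\frac15MR^2\,\hat{\mathbf k}\cdot\boldsymbol\tau$.

Every $J_r$ is positive, and a wave along the $r$th principal axis gives $\Delta=J_r\tau^r$. Therefore {\it $\Delta$ vanishes for all directions of incidence if and only if $\boldsymbol\theta=0$, and three directions determine the vector $\boldsymbol\theta$.}

An ideal thin bar is a degenerate case. If all the $\mathbf r_a$ lie along a unit vector $\mathbf n$, the transverse part of the drive is a rigid rotation. Then $g_a=\frac12(\mathbf n\cdot h\mathbf n)\sqrt{m_a}\,\mathbf r_a$, so $\Pi v$ is a real vector times a number, and $f_n^R=f_n^L$ for every mode. Moreover, reversing all the $\boldsymbol\theta_a$ in (\ref{modes}) only replaces $b_n$ by $\bar b_n$. Thus {\it a thin bar shows no helicity asymmetry at any order, and all its transition probabilities are even in $\theta$.}

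A null test must also survive ordinary effects that break time reversal. Consider a suspended body with an arbitrary anharmonic potential $V(q)$. We assume a discrete spectrum $E_\mu$ and a thermal state with weights $\rho_\mu$ and finite second moments. We also allow $[p_i,p_j]=i\hbar B_{ij}$, with $B$ constant and $1+TB$ invertible. This includes noncommuting momenta, a uniform magnetic field and the Coriolis force. The net absorption on a line $\hbar\omega=E_\nu-E_\mu>0$ is fixed by
\begin{equation}
f^R=\frac{\rho_\mu-\rho_\nu}{\hbar\omega}\,|\langle\nu|v\cdot p|\mu\rangle|^2 ,
\end{equation}
and by $f^L$ with $v$ replaced by $\bar v$. In the harmonic ground state these reduce to the strengths used above.

Define $y=(1+TB)^{-1}(q+Tp)$. The algebra gives
\begin{eqnarray}
&&[y_i,q_j]=0,\qquad[y_i,p_j]=i\hbar\delta_{ij},\nonumber\\
&&[y_i,y_j]=-i\hbar\,[T(1+BT)^{-1}]_{ij}.
\end{eqnarray}
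Hence $\dot y=p$ in the absence of the wave, whatever the potential, and $|\langle\nu|v\cdot p|\mu\rangle|=\omega|\langle\nu|v\cdot y|\mu\rangle|$. Completeness gives, for any operator $O$ linear in $q$ and $p$,
\begin{equation}
\sum_{E_\nu>E_\mu}(\rho_\mu-\rho_\nu)\big(|O_{\nu\mu}|^2-|(O^\dagger)_{\nu\mu}|^2\big)=\langle[O^\dagger,O]\rangle .
\end{equation}
Taking $O=v\cdot p$ and then $O=v\cdot y$, and summing over all lines including those of the suspension, we obtain
\begin{eqnarray}
\sum\omega\,(f^R-f^L)&=&i\,v^\dagger Bv,\nonumber\\
\Delta&=&-i\,v^\dagger T(1+BT)^{-1}v .
\label{general}
\end{eqnarray}
So {\it in commutative space $\Delta=0$, regardless of anharmonicity, temperature, rotation or magnetic field.} The two moments also separate noncommutativity of momenta from that of coordinates, which the resonance points studied in \cite{gss} could not do.

We should mention a quantization ambiguity. Hamiltonians that are canonically equivalent at $\theta=0$ need not remain so under (\ref{alg}). We have kept the prescription of \cite{sg,bgs}, in which a free particle obeys the geodesic deviation equation for any mass. One could instead quantize the tidal potential $-\ddot g\cdot q$. For $B=0$, writing $q=y-Tp$ shows that this replaces $g$ by $g-T\dot g$ before the projection by $\Pi$. The spectrum is unchanged, and the drive changes by a relative amount of at most $\tau\Omega$. By (\ref{moments}), $\Delta$ acquires the extra term $v^\dagger(\Pi S'+S'\Pi)v$, where $S'$ is $iT$ before projection. When $\Pi v=v$ this just reverses the sign of $\Delta$. The evenness of the thin bar relies on our prescription, but the scale $\tau$ and the null property do not.

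Finally we consider a burst, returning to the undamped harmonic body (\ref{H}). No template is needed. We assume only that $h$ is smooth and vanishes for $t\leq0$. Let $z_\theta(t)$ and $z_0(t)$ be the mean values of $z$ with and without noncommutativity, starting from the ground state. Let $F=-Dq_0$ be the mean elastic force at $\theta=0$. By (\ref{eom}), $\dot z_\theta=-iLz_\theta+(W\dot g,0)$, and $\delta z=z_\theta-z_0$ obeys
\begin{equation}
\delta\dot z=-iL\,\delta z-(WTF,0)=-iL\,[\delta z-(0,TF)] .
\end{equation}
The vector $u=\delta z-(0,TF)$ therefore satisfies $\dot u=-iLu-(0,T\dot F)$ with $u(0)=0$. Since $e^{-iLt}$ is unitary,
\begin{equation}
\|\delta z(t)\|\leq\tau\|F(t)\|+\tau\int_0^t\|\dot F\|\,dt' .
\label{duh}
\end{equation}
Solving $\ddot q_0+Dq_0=\ddot g$ and integrating by parts gives
\begin{equation}
F(t)=-\int_0^t[1-\cos W(t-t')]\,g^{(3)}(t')\,dt' .
\end{equation}
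The same formula with $g^{(4)}$ gives $\dot F$. The matrix in brackets has norm at most $2$. Also $\|g^{(k)}\|\leq\frac12\sqrt{\mathcal I}\,\|h^{(k)}\|$, where $\mathcal I=\sum_am_a|\mathbf r_a|^2$. With $\eta_k=\int_0^t\|h^{(k)}\|\,dt'$ we arrive at
\begin{equation}
\|\delta z(t)\|\leq\tau\sqrt{\mathcal I}\,(\eta_3+t\,\eta_4).
\label{burst}
\end{equation}
This bound includes the phase accumulated while the detector rings, and it is independent of the elastic constants.

To see what it means for a measurement, compare the actual coherent state with the state that has the same fluctuations but the commutative mean $z_0$. Their mode amplitudes differ by $\delta\alpha_n$, with $\sum_n\hbar\omega_n|\delta\alpha_n|^2=\frac12\|\delta z\|^2$. Their trace distance is $(1-e^{-\sum|\delta\alpha_n|^2})^{1/2}$. The probability of any outcome of any measurement on the vibrations therefore differs between them by at most
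\begin{equation}
|\delta P|\leq\tau\sqrt{\frac{\mathcal I}{2\hbar\omega_1}}\;(\eta_3+t\,\eta_4).
\label{trace}
\end{equation}
For a one-tonne bar of length $3$~m we may take $\mathcal I=800\,{\rm kg\,m^2}$ and $\omega_1\geq10^3\,{\rm s}^{-1}$. Consider a very strong burst with $\eta_k\leq10h_0\Omega^{k-1}$, where $h_0=10^{-18}$ and $\Omega=6\times10^3\,{\rm s}^{-1}$, and let the bar ring for $10^3$~s. Then (\ref{numbers}) gives $|\delta P|<3\times10^{-17}$. Thus {\it even an ideal quantum readout cannot distinguish the NC signal of such a burst from the ordinary one.}

In conclusion, the GW-induced transitions of an elastic body in NC space can be obtained exactly in $\theta$, and their dependence on $\theta$ is set by the mass of a constituent. Our bounds assume constant commutators, harmonic elasticity and the coupling (\ref{H}). The periodic bound also assumes a linear friction law, while the sum rules (\ref{general}) hold for anharmonic bodies as well. Within this framework the order-unity signatures proposed for bar detectors do not occur. The helicity moment $\Delta$ is an exact signature of noncommuting coordinates. However, (\ref{s0}) and (\ref{s2}) show that it is at most $\tau$ times the total line strength, so at the present limit on $\theta$ it lies far beyond the reach of resonant-mass detectors.

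\end{document}
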